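# Exact scaling of the superconducting critical temperature in a network of 2d percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Transverse Ising Model on the network whose nodes are 2d percolation clusters, with no mean-field approximation. We prove that the critical temperature is finite below the percolation threshold $p_c$, and that as $p\to p_c^-$ it lies between two constant multiples of $J(p_c-p)^{-1/2}$. At and above $p_c$ the model is ordered at every temperature. The exponent $1/2$ arises because coherence passes between large clusters through small clusters linked to both. The mean-field criterion, based on the maximal eigenvalue of the adjacency matrix, misses this law: in the infinite array it gives an infinite critical temperature for every $0<p<1$.

## Introduction

The hubs of a heterogeneous network can keep a spin system ordered up to very high temperatures [1]. This effect is of interest for granular superconductors, whose superconductor-insulator transition has been described by the Transverse Ising Model [2]. On annealed scale-free networks the critical temperature $T_c$ of this model diverges with the second moment of the degree [3].

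Bianconi [4] proposed a planar realization of this mechanism, in which the nodes are 2d percolation clusters and nearby clusters are linked. In mean field, she related $T_c$ to the maximal eigenvalue $\Lambda$ of the adjacency matrix. Her simulations showed that $\Lambda$ grows with the size of the array and peaks near $p_c$.

However, a large eigenvalue can come from one hub and need not signal a collective transition, as is known for epidemics [5,6]. Related work has treated the random merging of neighbouring critical clusters [7]. To our knowledge, the transition on the network of Ref. [4] has not been studied beyond mean field, and no law for $T_c(p)$ has been derived.

Here we prove, for the quantum model on the quenched network and for any fixed on-site energy, that

$$
c\,\frac{J}{\sqrt{p_c-p}}\le T_c(p)\le C\,\frac{J}{\sqrt{p_c-p}}\qquad (p\to p_c^-),
\tag{1}
$$

and that $T_c=\infty$ for $p_c\le p<1$.

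The lower bound adapts the enhancement method of Aizenman and Grimmett [8]. The upper bound is the main difficulty, since a direct comparison with ordinary percolation gives only $T_c\le CJ/(p_c-p)$. We obtain the sharp exponent from a recursion over length scales. It relies on Kesten's near-critical theory [9,10] and is inspired by the four-arm decompositions of Garban, Pete and Schramm [11] and of van den Berg and Nolin [12].

## Network of 2d percolation clusters near the threshold

Each site of $\mathbb Z^2$ is occupied independently with probability $p$, and $\omega$ denotes the configuration. Nearest and next-nearest neighbours are called *adjacent*. Clusters are defined by this adjacency, so that $p_c=0.407\ldots$. Vacant paths use nearest-neighbour steps only.

As in Ref. [4], each cluster is a node, and two clusters share one link if their Euclidean distance is $2$ or $\sqrt5$. All other distances are in the maximum norm. The letters $c,C$ denote positive constants that may change from line to line.

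Exchanging occupied and vacant sites gives ordinary site percolation on the square lattice. Let $\xi=\xi(p)\ge1$ be its characteristic length. An annulus has *four arms* if it is crossed by four paths that are alternately occupied and vacant. This holds whenever two distinct clusters cross it. Let $\pi(r)$ be the probability at $p_c$ of four arms from the lattice scale to distance $r$, and put $g(r)=r^2\pi(r)$. We use the following known results [9,10,13].

**(F1)** For $p\le p_c$, an annulus of fixed aspect ratio has an occupied crossing with probability at most $1-c$. In particular, all clusters are finite.

**(F2)** Consider occupied paths if $p<p_c$ and vacant paths if $p>p_c$. A given square of side $r$ meets such a path of diameter at least $r/2$ with probability at most $Ce^{-cr/\xi}$.

**(F3)** There is $\kappa>0$ such that $c(R/r)^\kappa\le g(R)/g(r)\le (R/r)^2$ for $1\le r\le R$. The lower bound follows from the five-arm exponent being $2$.

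**(F4)** For every $K$ and $1\le r\le R\le K\xi$, the annulus of radii $r,R$ has four arms with probability at most $C_K\,\pi(R)/\pi(r)$.

**(F5)** Kesten's relation holds: $c\le |p-p_c|\,g(\xi)\le C$. With (F3), it gives $\xi\le C|p-p_c|^{-1/\kappa}$.

We first examine the mean-field condition of Ref. [4], $J\Lambda\tanh(\beta\epsilon)=\epsilon$, which gives $T_c\simeq J\Lambda$ for large $\Lambda$. Let $\Lambda_L$ be the maximal eigenvalue for an $L\times L$ array.

A node of degree $k$ forces $\Lambda_L\ge\sqrt k$. For $0<p<1$ every fixed finite pattern appears with probability tending to one, including a cluster with $k$ neighbours. Hence $\Lambda_L\to\infty$ in probability for every such $p$.

For $p\le p_c$, the links between clusters of diameter less than $r$ form a graph with degrees at most $(r+4)^2$. The mean number of other links is at most $12L^2\theta_r$. Here $\theta_r\to0$ is the probability at $p_c$ that the origin lies in a cluster of diameter at least $r$. Bounding the second part of the matrix by its Frobenius norm gives

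$$
\mathbb E\Lambda_L\le (r+4)^2+L\sqrt{24\theta_r},
$$

so $\mathbb E\Lambda_L=o(L)$.

For $p_c<p<1$ a half-plane percolates. With positive probability, the origin is therefore a single-site cluster linked to the infinite cluster. By ergodicity, the central square of side $L/2$ contains of order $L^2$ such sites. By (F2), with probability tending to one an occupied circuit of the array surrounds this square, so these sites are linked to one node. Thus $\Lambda_L\ge c(p)L$.

In large arrays, the mean-field critical temperature therefore diverges at every density. It is also larger at any fixed $p\in(p_c,1)$ than at $p_c$.

## Random-cluster bounds for the Transverse Ising Model on the quenched network

The Hamiltonian is

$$
\hat H=-\frac J2\sum_{ij}a_{ij}\hat\sigma^x_i\hat\sigma^x_j-\epsilon\sum_i\hat\sigma^z_i ,
\tag{2}
$$

where $a_{ij}\in\{0,1\}$ is the adjacency matrix, $J>0$ and $\epsilon\ge0$. The temperature is $T=1/\beta>0$.

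We use the standard space-time random-cluster representation [14]. On a finite graph, each node carries a time circle of length $\beta$. *Cuts* interrupt each circle at Poisson rate $\epsilon$. *Bridges* join the circles of linked nodes at Poisson rate $2J$. Each configuration is weighted by a factor $2$ per connected component. Then $\langle\hat\sigma_i^x\hat\sigma_j^x\rangle$ is the probability that $(i,0)$ and $(j,0)$ are connected.

This correlation increases with the graph. On the infinite network we define it as the limit over finite subgraphs.

Adding a bridge multiplies the weight by $1$ or $1/2$, and adding a cut multiplies it by $1$ or $2$. The comparison inequalities [14] therefore give

$$
P_{J,2\epsilon}\big((i,0)\leftrightarrow(j,0)\big)\le\langle\hat\sigma_i^x\hat\sigma_j^x\rangle\le P_t(i\leftrightarrow j),
\qquad t=1-e^{-2\beta J}.
\tag{3}
$$

On the left, bridges and cuts are independent Poisson processes of rates $J$ and $2\epsilon$. On the right, each link is independently *open* with probability $t$.

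Let $V_L$ be the set of clusters meeting an $L\times L$ square. We define the order parameter $M$ by

$$
M^2=\liminf_{L\to\infty}L^{-4}\;\mathbb E\sum_{i,j\in V_L}\langle\hat\sigma_i^x\hat\sigma_j^x\rangle ,
\tag{4}
$$

where $\mathbb E$ averages over $\omega$. The superconducting phase is $M>0$, and $T_c$ is the supremum of the temperatures at which it occurs.

For sites $y,y'$, let $G(y,y')$ be the average over $\omega$ of the correlation between their clusters, counted as zero if either site is vacant.

## Multiscale calculation of the connectivity of the diluted network

In this section $\delta=p_c-p>0$, and links are open with probability $t$. We show that long open paths are exponentially rare when $t^2\le c\delta$. The idea is that a path entering a cluster must also leave it, so links are useful only in groups of at least two.

### Levels and local variables

A cluster $A$ has *level* $\ell$ if $2^\ell\le\operatorname{diam}A+1<2^{\ell+1}$. The level $\ell(e)$ of a link $e$ is the smaller level of its two clusters. Its *location* $z(e)$ is a vacant site adjacent to both, chosen by a fixed rule.

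An *$\ell$-box*, or box of level $\ell$, is a square of side $2^\ell$ in the dyadic partition of $\mathbb Z^2$. For a box $P$, we write $3P$ and $9P$ for the concentric squares with three and nine times its side.

For an $\ell$-box $P$, let $X(P)$ be the number of components of $\omega\cap3P$ with diameter at least $2^\ell-1$. If a link of level $\ell$ is located in $P$, each of its clusters contains such a component. There are thus at most $X(P)^2$ such links.

All moments of $X(P)$ are bounded uniformly in $\ell$ and $p\le p_c$. This is clear for $\ell<3$. Otherwise, each counted component crosses the annulus $3P'\setminus P'$ for one of the $24^2$ boxes $P'\subset3P$ of level $\ell-3$. By (F1) and the van den Berg–Kesten inequality [15], the number of disjoint crossings of this annulus has a geometric tail.

Attach to every box an independent sequence of coins with success probability $t$. List the links of level $\ell$ located in the $\ell$-box $P$, and open the $i$-th link if the $i$-th coin succeeds. Given $\omega$, this produces the law $P_t$.

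Let $S(P)$ be the number of successes among the first $X(P)^2$ coins. It bounds the number of open links of level $\ell$ located in $P$. It depends only on the coins of $P$ and on $\omega\cap3P$.

### Bad boxes

For an $m$-box $Q'$ with $m\ge1$, let $S^*(Q')$ be the sum of $S(P)$ over the boxes $P\subset3Q'$ with level between $\max(m-5,0)$ and $m-1$. We define double boxes and bad boxes recursively. No box of level at most $0$ is bad.

The $m$-box $Q'$ is *double* if one of the following holds:

1. $S^*(Q')\ge2$.
2. $S^*(Q')\ge1$, and $3Q'$ contains a bad $(m-5)$-box.
3. $3Q'$ contains two bad $(m-5)$-boxes $P,P'$ with $9P\cap9P'=\emptyset$.

An $n$-box is *bad* if it contains a double $m$-box $Q'$, with $1\le m\le n$, that satisfies the following arm condition. If $m\le n-6$, the annulus of radii $2^{m+3}$ and $2^{n-2}$ around the lower left site of $Q'$ has four arms. For $m>n-6$ there is no condition.

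By induction, whether an $n$-box $Q$ is double or bad depends only on $\omega\cap9Q$ and on the coins of boxes in $9Q$ of level less than $n$.

**Lemma 1.** *Let $\gamma$ be a self-avoiding open path of the network from the cluster of $y$ to the cluster of $y'$. Let $e$ be a link of $\gamma$ with $\ell(e)<n$, located at distance at least $2^{n+1}$ from $y$ and $y'$. Then the $n$-box containing $z(e)$ is bad.*

*Proof.* We use induction on $n$, the statement being empty for $n\le0$. Put $z=z(e)$. For each link $f$ of $\gamma$ define

$$
d(f)=\max\{|z(f)-z|,\;2^{\ell(f)+1}\},\qquad F=\{f\in\gamma:\ d(f)\le2^n\}.
$$

Let $A$ be a cluster of $e$ with level $\ell(e)$. It lies within distance $2^n-1$ of $z$, so it is not an end of $\gamma$, and both of its links in $\gamma$ belong to $F$. Hence $|F|\ge2$.

Let $m$ be the least integer with $d(f)\le2^m$ for all $f\in F$, so that $1\le m\le n$. Let $Q'$ be the $m$-box containing $z$. All links of $F$ have level less than $m$ and are located in $3Q'$.

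We first show that $Q'$ is double. Call a link of $F$ *fine* if its level is less than $m-5$. Every link of $F$ is at distance at least $2^n$ from $y$ and $y'$. By induction, every fine link is therefore located in a bad $(m-5)$-box.

- If at least two links of $F$ are not fine, condition 1 holds.
- If exactly one is not fine, condition 2 holds, because $|F|\ge2$.
- If all are fine, the minimality of $m$ gives $f\in F$ with $|z(f)-z|>2^{m-1}=16\cdot2^{m-5}$. The bad boxes containing $z$ and $z(f)$ then satisfy condition 3.

It remains to find the arms. Starting at $A$, follow $\gamma$ in both directions for as long as the links belong to $F$. We stop at two distinct clusters $B$ and $B'$, both of which come within distance $2^m+1$ of $z$.

Suppose that $B$ lay entirely within distance $2^{n-1}-1$ of $z$. It would have level less than $n$ and would not be an end of $\gamma$. Its next link would then belong to $F$, a contradiction. So $B$, and likewise $B'$, reaches distance $2^{n-1}$ from $z$. When $m\le n-6$, both cross the required annulus, which therefore has four arms. ∎

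### Solution of the recursion

Let $b_n$ be the probability that an $n$-box is bad, with $b_n=0$ for $n\le0$. Given $\omega$, the variable $S^*(Q')$ is binomial with $Y=\sum_PX(P)^2$ trials, and $\mathbb EY^4\le C$. The three conditions have the following probabilities.

- Condition 1 has probability at most $t^2\,\mathbb EY^2$.
- In condition 2, $S^*$ and the bad box use coins of different levels. By Hölder's inequality the probability is at most $t\sum_P\mathbb E[Y\mathbf 1_{P\text{ bad}}]\le Ct\,b_{m-5}^{3/4}$.
- In condition 3 the two boxes are independent, so the probability is at most $Cb_{m-5}^2$.

An $m$-box is thus double with probability at most $C(t^2+b_{m-5}^{3/2})$.

The annulus in the arm condition is disjoint from $9Q'$, so its arms are independent of $Q'$ being double. Fix a large $K$ and write $g_n=g(2^n)$. There are $4^{n-m}$ choices of $Q'$. For $2^n\le2K\xi$, (F3) and (F4) give

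$$
b_n\le C_1\sum_{m=1}^n\frac{g_n}{g_m}\left(t^2+b_{m-5}^{3/2}\right),
\tag{5}
$$

where $C_1$ depends only on $K$.

By (F3), we have $g_{m-5}\le Cg_m$, $\sum_m g_m^{-1}\le C$ and $\sum_{m\le n}g_m^{1/2}\le Cg_n^{1/2}$. If $b_j\le\Gamma t^2g_j$ for $1\le j<n$, Eq. (5) therefore yields

$$
b_n\le C_2\,t^2g_n\left(1+\Gamma^{3/2}\,t\,g_n^{1/2}\right),
$$

with $C_2$ independent of $\Gamma$. Take $\Gamma=2C_2$. The induction then continues as long as $t^2g_n\le\Gamma^{-3}$.

By (F3) and (F5), $g_n\le C_K/\delta$ throughout our range of $n$. For $t^2/\delta$ small enough we conclude that

$$
b_n\le C_K\,t^2/\delta\qquad\text{whenever }2^n\le2K\xi .
\tag{6}
$$

### Exponential decay

Choose $n$ with $K\xi\le2^n<2K\xi$. *Flag* an $n$-box $Q$ if $3Q$ contains a bad $n$-box, or if an occupied path in $3Q$ of diameter at least $2^{n-1}$ meets $Q$. Flags of boxes at least eleven boxes apart are independent. By (F2) and Eq. (6), each flag has probability at most

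$$
Ce^{-cK}+9C_K\,t^2/\delta .
$$

This can be made as small as we wish by choosing first $K$ large and then $t^2/\delta$ small.

Suppose that a self-avoiding open path $\gamma$ joins the clusters of $y$ and $y'$. The $n$-boxes met by its clusters form a connected set, with diagonal contacts allowed. Let $Q$ be one of them, at distance more than $2^{n+2}$ from $y$ and $y'$, and let $A$ be a cluster of $\gamma$ that meets $Q$.

If $A$ has level at least $n$, it contains an occupied path that flags $Q$. Otherwise $A$ has a link in $\gamma$ of level less than $n$ located in $3Q$, and Lemma 1 flags $Q$.

Hence a self-avoiding chain of at least $|y-y'|/2^n-C$ flagged boxes starts within a bounded number of boxes of $y$. There are at most $C8^k$ such chains of length $k$, and each contains $ck$ boxes with independent flags. Summing over the chains gives

$$
\mathbb P(\text{the clusters of $y$ and $y'$ are joined})\le Ce^{-c|y-y'|/\xi}
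\qquad\text{if }t^2\le c\,\delta .
\tag{7}
$$

## Enhancement of percolation by single-site clusters

We now identify the structures that produce order. A site $v$ is a *junction* if it is occupied, its eight neighbours are vacant, and the sites $v\pm(2,0)$ and $v\pm(3,0)$ are occupied. The node $\{v\}$ is then linked to the clusters $A_\pm(v)$ of $v\pm(2,0)$, each of which has more than one site.

*Filling* the junction means occupying $v\pm(1,0)$. This merges $\{v\}$, $A_+(v)$ and $A_-(v)$, and no other clusters. Two junctions differ by at least $2$ vertically or at least $5$ horizontally, so their filled sites are never adjacent.

**Lemma 2.** *There are constants $s_0>0$ and $c_1\in(0,1]$ with the following property. Mark sites independently with probability $s\le s_0$, and fill all marked junctions. If $p_c-c_1s\le p\le p_c$ and $R\ge s^{-4/\kappa}$, then a $3R\times R$ rectangle of either orientation is crossed lengthwise with probability at least $1-e^{-c\sqrt R}$.*

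*Proof.* Let $\Pi$ be the rectangle, and let $\Pi_0$ be its sites at distance more than $30$ from its complement. Let $\theta(q,s)$ be the crossing probability when the density is $q$ in $\Pi_0$ and $p$ elsewhere. We claim that, for $p,q$ near $p_c$ and $s\le1/2$,

$$
\partial_q\theta\le C_3\,\partial_s\theta ,
\tag{8}
$$

with $C_3\ge1$ independent of $R$. We follow Ref. [8]. The rerouting step needs care at corners [16], so we give it explicitly.

Suppose that $v\in\Pi_0$ is pivotal, in the sense that a crossing exists when $v$ is occupied but not when it is vacant. We will make a mark pivotal by changing sites and deleting marks within distance $25$ of $v$. Such a map is boundedly many-to-one and lowers probabilities by at most a constant factor. Russo's formula then gives Eq. (8).

With $v$ occupied, delete the marks within distance $25$ one at a time. If the crossing disappears, the last deleted mark is pivotal and we are done. Otherwise $v$ is still pivotal. Changes in the square $D$ of radius $20$ around $v$ now affect no marked junction.

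Take a self-avoiding crossing, and let $u$ and $u'$ be its first and last sites in $D$. They are distinct and non-adjacent, since otherwise some crossing would avoid $v$.

Call the pair *exceptional* if one site is a corner of $D$ and the other is at distance $2$ from it. In that case, remove from $D$ the side that contains the corner but not the other site, and redefine $u,u'$. The other site is unchanged and is now at distance $1$ from a corner, so the new pair is not exceptional.

Vacate all of $D$ except $u$ and $u'$. Extend these two sites along the outermost ring of the interior of $D$, to the midpoints of two different sides, as follows.

- If they share a side, step from each to its interior neighbour farthest from the other, and continue in opposite directions to the midpoints of the two neighbouring sides. Since the pair is not exceptional, the two paths differ by at least $2$ in the coordinate along the shared side.
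- If they lie on neighbouring sides and share none, put the common corner at the origin, with $u=(-i,0)$ and $u'=(0,-j)$. Here $i,j\ge1$ and $\max(i,j)\ge2$. Step to $(-i-1,-1)$ and $(-1,-j-1)$, and continue away from that corner to the first midpoints reached.
- Otherwise they lie on opposite sides. Step inward and go to the midpoints of those sides.

In each case the two paths are non-adjacent. Build a junction at $v$, and continue the paths from the two midpoints to its two ends, keeping them non-adjacent to each other and to $v$.

If $v$ is marked, there is a crossing. If it is not, the new paths are dead ends, so any crossing would give a crossing of the old configuration avoiding $v$. The mark at $v$ is therefore pivotal, which proves Eq. (8).

Put $c_1=1/(2C_3)$. Integrating Eq. (8) along a line gives $\theta(p,s)\ge\theta(q,0)$, where $q=p+2c_1s\ge p_c+c_1s$. By (F5), $\xi(q)\le CR^{1/4}$.

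The region $\Pi_0$ contains $c\sqrt R$ disjoint lengthwise strips of width $\lfloor\sqrt R\rfloor$. By (F2), each is blocked by a vacant path with probability at most $CRe^{-cR^{1/4}}$, which is below $1/2$ if $s_0$ is small. A crossing of a strip extends straight to the two ends of $\Pi$ with probability at least $p^{60}$. These events are independent for different strips, and the lemma follows. ∎

## Superconductor-insulator phase transition beyond mean field

We can now combine the two estimates.

**Theorem.** *There are constants $c,C,\delta_0>0$, independent of $p,J,\epsilon,T$, such that the following hold for the model (2), with $\delta=p_c-p$.*

*(a) If $0<p<p_c$ and $T\ge CJ\delta^{-1/2}$, then for every $\epsilon\ge0$ we have $G(y,y')\le Ce^{-c|y-y'|/\xi}$ and $M=0$.*

*(b) If $0<\delta\le\delta_0$, $\epsilon\le J\delta^{-1/4}$ and $0<T\le cJ\delta^{-1/2}$, then $M>0$.*

*(c) If $p_c\le p<1$, then $M>0$ for every $T>0$ and $\epsilon\ge0$.*

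Any fixed $\epsilon$ satisfies the condition in (b) once $p$ is close to $p_c$. Parts (a) and (b) therefore give Eq. (1).

### The insulating phase

Since $t\le2J/T$, the decay of $G$ follows from Eqs. (3) and (7). The averaged sum in Eq. (4) is then $O(L^2)$, so $M=0$. This proves (a).

### Control of the quantum fluctuations

For the ordered phase we use the Poisson model on the left of Eq. (3). We restrict it to a time window $[0,\tau]$, with $\tau\le\beta$, $J\tau\le1$ and $2\epsilon\tau\le\ln2$.

One cut interrupts an entire cluster, however large, so we cannot simply discard the clusters that have cuts. Instead we keep, for each cluster $A$, its longest cut-free interval $I_A\subset[0,\tau]$.

Call a junction $v$ *active* if $\{v\}$ has no cut in $[0,\tau]$ and has, for each sign, a bridge to $A_\pm(v)$ at a time in $I_{A_\pm(v)}$. Let $\omega^+$ be obtained by filling all active junctions. If two clusters are merged in $\omega^+$, their intervals are connected in space-time.

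Condition on $\omega$ and on the cuts of all clusters with more than one site. Different junctions use different single-site nodes and different links, so they are then active independently. If $A_\pm(v)$ each have fewer than $k$ cuts, their intervals have length at least $\tau/k$. In that case $v$ is active with probability at least

$$
e^{-2\epsilon\tau}\left(1-e^{-J\tau/k}\right)^2\ge s:=\frac18\left(\frac{J\tau}{k}\right)^2 .
\tag{9}
$$

A cluster has $k$ or more cuts with probability at most $(2\epsilon\tau)^k/k!$. At most $CR^2$ clusters come within distance $3$ of a $3R\times R$ rectangle $\Pi$. When those with more than one site all have fewer than $k$ cuts, the active junctions relevant to $\Pi$ dominate an independent marking of density $s$. Whenever $p,s,R$ satisfy the hypotheses of Lemma 2, we obtain

$$
\mathbb P(\Pi\text{ is not crossed lengthwise in }\omega^+)\le e^{-c\sqrt R}+CR^2\,\frac{(2\epsilon\tau)^k}{k!}.
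\tag{10}
$$

For $p\le p_c$, it suffices to show that $\omega^+$ has a unique infinite cluster. Indeed, let $U$ be the set of active junctions in that cluster. It is nonempty because $\omega$ has no infinite cluster. By translation invariance, $\rho=\mathbb P(0\in U)>0$. Any two nodes of $U$ are connected at time $0$. Eq. (3) and Jensen's inequality then give

$$
M^2\ge\liminf_{L\to\infty}L^{-4}\,\mathbb E\,\big|U\cap[1,L]^2\big|^2\ge\rho^2 .
\tag{11}
$$

### Order below the threshold

Fix an integer $k>32/\kappa$, and set

$$
s=\delta/c_1,\qquad J\tau=k\sqrt{8s},\qquad R=\lceil\delta^{-4/\kappa}\rceil .
$$

The condition $\tau\le\beta$ is the assumption $T\le cJ\delta^{-1/2}$. We also have $\epsilon\tau\le C\delta^{1/4}$. For small $\delta$, the other conditions on $\tau$ and the hypotheses of Lemma 2 hold. The last term of Eq. (10) is at most $C\delta^{k/4-8/\kappa}$, which tends to zero.

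Call $\Pi$ *good* if it is crossed lengthwise in $\omega^+$ and every cluster of $\omega$ within distance $3$ of it has diameter less than $R$. Since $R/\xi\to\infty$, Eq. (10) and (F2) show that the probability of being good tends to one as $\delta\to0$. The event depends only on sites and clusters within distance $R+5$ of $\Pi$.

Place $R\times R$ squares on a grid of spacing $2R$. Regard the $3R\times R$ rectangle spanning two neighbouring squares as a bond. Declare it open if it is good and if both of its end squares lie in good rectangles of the other orientation, centred on them. The crossings of open bonds that share a square are then connected.

This is a finite-range dependent bond percolation with density close to one. For $\delta\le\delta_0$, the Peierls argument gives an infinite cluster of $\omega^+$ and circuits surrounding every bounded set. The infinite cluster is therefore unique, and Eq. (11) proves (b).

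### Order at and above the threshold

At $p=p_c$, fix any admissible $\tau>0$. Apply Eq. (10) with $R=2^j$ and $k=j$. Now $s$ is of order $j^{-2}$, so Lemma 2 applies for all large $j$. The failure probability is at most

$$
e^{-c2^{j/2}}+C\,4^j/j!\,,
$$

which is summable in $j$.

At each scale, crossings of four rectangles form a circuit around the origin, and a crossing of a fifth joins it to the circuit at the next scale. By the Borel–Cantelli lemma, all these crossings exist for large $j$. So $\omega^+$ has a unique infinite cluster, and Eq. (11) applies.

For $p_c<p<1$, let $H$ be the infinite cluster of $\omega$. Let $U$ be the set of single-site clusters whose point at time $0$ is connected to $(H,0)$ in the Poisson model. We saw that with positive probability the origin is a single-site cluster linked to $H$. Given this, with positive probability the link has a bridge before either node has a cut. Hence $\mathbb P(0\in U)>0$, and Eq. (11) holds again. This proves (c). ∎

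## Conclusions

We have determined, up to constant factors, the critical temperature of the Transverse Ising Model on the network of 2d percolation clusters near the threshold. It is finite for $p<p_c$, diverges as $J(p_c-p)^{-1/2}$, and is infinite for $p_c\le p<1$. The enhancement at percolation proposed in Ref. [4] thus survives thermal and quantum fluctuations. In the infinite array, however, it takes the form of a divergence at $p_c$, with no decrease beyond it.

The exponent has a simple meaning. A small cluster between two large ones transmits coherence with probability of order $(J/T)^2$, which acts as a shift of $p$ by the same amount. Eq. (5) shows that all other chains of clusters, at all scales, change this shift by at most a constant factor. The values of the percolation exponents never enter.

We have not determined the amplitude in Eq. (1), shown that a single transition lies between the two bounds, or treated $T=0$. The model also treats each cluster as one rigid spin. In a real array, the predicted growth of $T_c$ must stop at the temperature where the clusters lose their internal coherence.
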